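\documentclass[11pt]{article}
\usepackage[margin=.75in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\pdr}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{When does a zero curvature representation give\\ infinitely many conserved quantities?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Expanding a zero curvature pair $(U,V)$ around its poles in the spectral parameter $\la$ produces sequences of local conserved densities, but all except a few may be trivial or dependent. We give a necessary and sufficient condition for infinitely many of them to be independent. It applies to every analytic 1+1 dimensional evolution system and every pair that is meromorphic in $\la$ on a compact Riemann surface, with fixed poles. The size of the matrices, the number of derivatives in them and the form of their poles are arbitrary. The condition is that one of finitely many explicit gauge invariant cubic traces depends on $\la$. When it holds, a positive fraction of the densities are independent and their orders are unbounded. The same condition ensures that the monodromy matrix gives infinitely many functionally independent integrals, even if the dependence on $\la$ is merely analytic. It follows that an irreducible semisimple meromorphic pair gives infinitely many local conservation laws if and only if its parameter cannot be gauged away. It also follows that no parabolic system or scalar equation of even order has such a pair with a non-removable parameter.
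\end{abstract}

\noindent{\bf Keywords:} Conserved quantities, Lax pair, Zero curvature representation, Spectral parameter, Fake Lax pairs, Characteristic matrix, Monodromy matrix.

{\scriptsize\tableofcontents}

\section{Introduction}

Lax pairs \cite{Lax} and zero curvature representations are the standard source of conserved quantities for field equations in one spatial dimension. Krishnaswami and Vishnu \cite{K-V} explain two ways of extracting them. One may expand a solution of the auxiliary linear problem around a singular value of $\la$, which for the KdV equation gives a recursion relation for local densities. Alternatively, one may take traces of the monodromy matrix. Both arguments show that certain quantities are conserved. Neither says how many are independent, and the conclusion in \cite{K-V} is only that there are infinitely many in a number of examples. Here we obtain a general criterion.

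Some criterion is needed, since Calogero and Nucci \cite{C-N} showed that `fake' Lax pairs can be built from a single conservation law. The usual safeguard is to require that $\la$ cannot be removed by a gauge transformation. Marvan \cite{Marvan93} and Sakovich \cite{Sak95} introduced the characteristic matrices of a pair, which give gauge invariant tests of removability \cite{Sak01}. Other ways of detecting fake pairs appear in \cite{B-H}, and semi-discrete pairs are studied in \cite{Igonin}. However, these tests do not prove that there are infinitely many conservation laws. Indeed, the Burgers equation has a triangular pair with a non-removable parameter \cite{Sak02}, although it has only one local conservation law. The question of which pairs carry a hierarchy of conservation laws was recently raised again in connection with pairs found by computer search \cite{A-B-Z-K}.

On the positive side, formal diagonalization constructs densities when the leading coefficient of $U$ at a pole has a suitable form \cite{D-S,STS,Mikhailov}. Their nontriviality is known for particular families, notably the Drinfeld--Sokolov hierarchies \cite{D-S,Wilson}, where one uses the special way in which the fields enter $U$. We do not know of an earlier result that decides the question for a general $U$.

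We begin in \S\ref{s:test} with the characteristic matrices $C_a$, one for each field, and the covariant derivative $\nabla=D_x-[U,\cdot\,]$. The matrices $\nabla^kC_a$ turn out to span a Lie algebra, and we form the gauge invariant functions
\begin{equation}
\tr\left(\nabla^iC_a\,[\nabla^jC_b,\nabla^kC_c]\right).
\label{e:cubic}
\end{equation}
Our main result, Theorem 1 of \S\ref{s:local}, is that the expansion around a point gives infinitely many independent local conservation laws exactly when one of the functions (\ref{e:cubic}) has a pole there. For $n\times n$ matrices, such a point exists exactly when one of the functions with $i,j,k\le n^2$ depends on $\la$. In \S\ref{s:monodromy} we show that dependence on $\la$ also gives infinitely many independent traces of the monodromy. No Hamiltonian structure, recursion operator or scaling symmetry is assumed.

In \S\ref{s:consequences} we deduce that, for irreducible semisimple pairs, non-removability of $\la$ is equivalent to the presence of infinitely many local conservation laws in these expansions. We then use this to rule out such pairs for a large class of equations. The closest earlier results here are Marvan's theorem on $\mathfrak{sl}_2$ pairs for scalar second order equations \cite{Marvan02} and the non-integrability results of Igonin and Manno for some scalar fifth order equations \cite{I-M}.

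\section{A gauge invariant test for the spectral parameter}
\label{s:test}

\subsection{Local functions and conserved densities}
\label{s:setup}

Consider an evolution system $u^a_t=f^a$ for $m$ real fields, and write $u^a_k=\pdr_x^ku^a$. A {\it local function} is a complex-valued real analytic function of finitely many of the variables $x,t,u^a_k$, defined over a fixed connected open subset of a finite order jet space. The $f^a$ are local functions. As we will need eigenvalues of matrices, we work in the algebraic closure $F$ of the field of fractions of local functions. Any finitely many elements of $F$ may be realized as analytic functions on a smaller open set.

The total derivatives $D=D_x$ and $D_t$ and the partial derivatives $\pdr_{a,k}=\pdr/\pdr u^a_k$ extend uniquely to $F$. With the convention $\pdr_{a,-1}=0$, they satisfy
\begin{equation}
[D,D_t]=0\quad\text{and}\quad[\pdr_{a,k},D]=\pdr_{a,k-1}\quad\text{for}\quad k\ge0.
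\end{equation}
The {\it order} of an element of $F$ is the largest $k$ for which some $\pdr_{a,k}$ does not annihilate it. It is always finite.

A conserved density is a $\rho\in F$ with $D_t\rho\in DF$. Its {\it characteristic} is the variational derivative $\gamma_a=E_a\rho=\sum_k(-D)^k\pdr_{a,k}\rho$. This vanishes if $\rho$ is a total derivative, and it satisfies the adjoint linearized equation \cite{Olver}
\begin{equation}
D_t\gamma_a+\sum_{b,k}(-D)^k\left(\gamma_b\,\pdr_{a,k}f^b\right)=0.
\label{e:adjoint}
\end{equation}
We call densities {\it independent} if their characteristics are linearly independent over $\CC$. Such characteristics are also independent over the field $\ker D$. Indeed, take a shortest relation $\sum c_i\gamma^{(i)}=0$ with $Dc_i=0$ and $c_1=1$. Then (\ref{e:adjoint}) gives the shorter relation $\sum(D_tc_i)\gamma^{(i)}=0$, so $D_tc_i=0$ and $c_i\in\CC$. By the Wronskian criterion, finitely many independent characteristics are therefore linearly independent functions of $x$ for a generic field configuration. In other words, the corresponding integrals are functionally independent.

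A zero curvature representation is a pair of $n\times n$ matrices with
\begin{equation}
D_tU-DV+[U,V]=0.
\label{e:zc}
\end{equation}
We call the pair {\it meromorphic} if each entry is a finite sum of products of a local function and a meromorphic function of $\la\in\Gamma$, where $\Gamma$ is a compact connected Riemann surface. This includes polynomial, rational and elliptic dependence on $\la$. The entries lie in the field of fractions $K$ of $F\otimes_\CC\CC(\Gamma)$, which is a function field in one variable over $F$. For the Riemann sphere, $K=F(\la)$. All our derivations treat $\la$ as a constant. Except in \S\ref{s:monodromy}, pairs are assumed to be meromorphic.

\subsection{The Lie algebra spanned by the characteristic matrices}

Put $\nabla X=DX-[U,X]$ and define, for $k\ge-1$,
\begin{equation}
\theta_{a,k}=\sum_{l>k}(-\nabla)^{l-k-1}\pdr_{a,l}U,\quad\text{so that}\quad
\theta_{a,k-1}=\pdr_{a,k}U-\nabla\theta_{a,k}\quad(k\ge0).
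\label{e:recursion}
\end{equation}
These matrices vanish for large $k$. The last one, $C_a=\theta_{a,-1}$, is the {\it characteristic matrix} of \cite{Marvan93,Sak95}. If $U$ contains no derivatives of the fields, then $C_a=\pdr U/\pdr u^a$.

The recursion (\ref{e:recursion}) is equivalent to the operator identity
\begin{equation}
[\pdr_{a,k}-\theta_{a,k},\,D-U]=\pdr_{a,k-1}-\theta_{a,k-1}.
\label{e:ladder}
\end{equation}
Conjugating by an invertible matrix $G$ shows that the recursion also holds for
\begin{equation}
\tilde U=GUG^{-1}+(DG)G^{-1}\quad\text{and}\quad
\tilde\theta_{a,k}=G\theta_{a,k}G^{-1}+(\pdr_{a,k}G)G^{-1}.
\label{e:gauge}
\end{equation}
For $G$ of finite order, $\tilde\theta_{a,k}$ vanishes for large $k$, and we recover the known rule $C_a\mapsto GC_aG^{-1}$.

We call the matrices $\nabla^kC_a$ with $k\ge0$ the {\it generators}. Let $\fh$ be their linear span over $K$ and $d=\dim\fh\le n^2$. The span of the generators with $k<l$ grows strictly with $l$ until it is stable under $\nabla$. Thus those with $k<d$ already span $\fh$. Finally, put $\nabla_{a,k}X=\pdr_{a,k}X-[\theta_{a,k},X]$.

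\head{Lemma 1.} {\it Every $\nabla$-stable subspace $W\subset\gl_n(K)$ is stable under all the $\nabla_{a,k}$ and satisfies $[\fh,W]\subset W$. In particular, $\fh$ is a Lie algebra and its $\nabla$-stable subspaces are ideals. Moreover, if $X\in\gl_n(K)$ and $\nabla X=0$, then $[\fh,X]=0$.}

\head{Proof:} For large $k$, $\nabla_{a,k}=\pdr_{a,k}$ annihilates a given basis of $W$ and so preserves $W$. By (\ref{e:ladder}), $\nabla_{a,k-1}=[\nabla_{a,k},\nabla]$. Descending in $k$, all these operators preserve $W$, including $\nabla_{a,-1}=-\ad C_a$. The identity
\begin{equation}
[\nabla Y,X]=\nabla[Y,X]-[Y,\nabla X]
\label{e:leibniz}
\end{equation}
extends this from $C_a$ to all the generators. If $\nabla X=0$, the same descent gives $\nabla_{a,k}X=0$ for all $k\ge-1$, and we use (\ref{e:leibniz}) again.\done

The lemma also holds at a fixed value of $\la$, with $F$ in place of $K$. It is an analogue of a fact from control theory: linearization along a generic trajectory detects all the Lie brackets of a system \cite{Coron}.

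\subsection{Cubic invariants}
\label{s:cubic}

The trilinear form $\om(X,Y,Z)=\tr X[Y,Z]$ is totally antisymmetric. Its values (\ref{e:cubic}) on triples of generators are gauge invariant, and we call them the {\it cubic invariants}. They can have poles only where $U$ does. As $\Gamma$ is compact, a cubic invariant depends on $\la$ if and only if it has a pole.

We will use two standard facts about a Lie algebra of matrices in characteristic zero. First, over an algebraically closed field, its solvable radical acts by scalars on each composition factor of the defining representation. This follows from Lie's theorem. Second, {\it the radical is the kernel of $\om$}. Indeed, it lies in the kernel by the first fact, while the kernel is an ideal that is solvable by Cartan's criterion. Let $\fr$ be the radical of $\fh$. It is stable under $\nabla$, since $D\om(X,Y,Z)$ is the sum of the three terms obtained by applying $\nabla$ to one argument.

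\head{Lemma 2.} {\it Suppose the cubic invariants with $i,j,k\le d$ are independent of $\la$. Then there are generators $e_i$, forming a basis of $\fh/\fr$, in which every generator has coefficients in $F$. Consequently all cubic invariants are independent of $\la$.}

\head{Proof:} Choose the $e_i$ among the generators with $k<d$. Let $X$ be one of the $C_a$ or $\nabla e_l$. Its coefficients $c_i$ modulo $\fr$ are the unique solution of the equations $\sum_ic_i\,\om(e_i,e_j,e_k)=\om(X,e_j,e_k)$. This linear system is defined over $F$, so $c_i\in F$. Hence $\sum_iFe_i+\fr$ contains the $C_a$ and is stable under $\nabla$.\done

\section{Local conserved quantities from the poles of $U$}
\label{s:local}

\subsection{Conserved densities at an arbitrary pole}

Let $p\in\Gamma$ and let $w\in\CC(\Gamma)$ have a simple zero at $p$. For a suitable positive integer $q$, put $z=w^{1/q}$ and embed $K$ in the field $\hat K=F((z))$ of formal Laurent series. The derivations act on such series coefficientwise. There is then a $G\in GL_n(\hat K)$ that brings $U$ to the block diagonal form
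\begin{equation}
\tilde U=\bigoplus_j(\phi_j{\bf1}+R_j),
\label{e:normal}
\end{equation}
where the $\phi_j\in z^{-1}F[z^{-1}]$ are distinct and the $R_j$ are {\it regular}, i.e., contain no negative powers of $z$. This is the classical formal reduction of a linear system with a parameter \cite{Turrittin,Wasow}. Appendix \ref{a:normal} proves it in our setting. We fix any such $q$ and $G$.

Let $\rho_j$ be the trace of the $j^{\rm th}$ block of $\tilde U$. Every diagonal block of $[\tilde U,\tilde V]$ is traceless, where $\tilde V=GVG^{-1}+(D_tG)G^{-1}$. So by (\ref{e:zc}), $D_t\rho_j$ is the $x$-derivative of the trace of the $j^{\rm th}$ diagonal block of $\tilde V$. Thus every coefficient of
\begin{equation}
\rho_j=\sum_i\rho_{j,i}\,z^i
\end{equation}
is a conserved density. For KdV, this gives the familiar Riccati expansion of \cite{K-V}, up to normalization and trivial densities. Let $\nu_p(N)$ be the largest number of independent densities among the $\rho_{j,i}$ with $i<N$. Let $\Delta$ be the divisor of poles of $U$, so that $\deg\Delta$ is the sum of the orders of its poles.

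\head{Theorem 1.} {\it Let $(U,V)$ be a meromorphic zero curvature representation of an evolution system, and let $p\in\Gamma$.
\begin{enumerate}
\item[(A)] If some cubic invariant has a pole at $p$, then the characteristics of the $\rho_{j,i}$ have unbounded order, and there is a constant $c$ such that
\begin{equation}
\nu_p(N)\ge\frac{N}{q\,d\,\deg\Delta}-c\quad\text{for all}\quad N.
\label{e:growth}
\end{equation}
\item[(B)] If no cubic invariant has a pole at $p$, then $\nu_p(N)$ is bounded.
\end{enumerate}
Hence the expansions at the poles of $U$ give infinitely many independent conserved densities if and only if one of the functions (\ref{e:cubic}) with $i,j,k\le n^2$ depends on $\la$.}
\medskip

The last sentence follows from (A), (B) and Lemma 2. We prove (A) and (B) after two preparatory lemmas.

\subsection{Two properties of the block decomposition}

By the blocks of $X\in\gl_n(\hat K)$ we mean those of $GXG^{-1}$. Let $\tau_j(X)$ be the trace of the $j^{\rm th}$ diagonal block. Then $\tau_j$ is $\hat K$-linear and
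\begin{equation}
\tau_j(\nabla X)=D\tau_j(X).
\label{e:tau}
\end{equation}
Let $M_\al$ consist of the matrices supported in the blocks $(i,j)$ with $\phi_i-\phi_j=\al$. Then $\gl_n(\hat K)=\bigoplus M_\al$ and $M_\al M_\beta\subset M_{\al+\beta}$. In particular, $M_\al$ consists of nilpotent matrices if $\al\ne0$, and $\tr XY$ pairs $M_\al$ only with $M_{-\al}$. The component $X^0$ of $X$ in $M_0$ is its block diagonal part. A {\it lattice} in a $\hat K$-vector space is a finitely generated $F[[z]]$-submodule that spans it.

\head{Lemma 3.} {\it Let $W'\subset W$ be $\nabla$-stable subspaces of $\gl_n(\hat K)$. Then $W$ is the direct sum of the spaces $W_\al=W\cap M_\al$. If $W/W'$ has a $\nabla$-stable lattice, then $W_\al\subset W'$ for all $\al\ne0$.}

\head{Proof:} Say that a differential module has type $\al$ if it has a lattice stable under $\nabla+\al$. By (\ref{e:normal}), $M_\al$ has type $\al$. Intersecting or projecting the lattice shows that submodules and quotients inherit the type.

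A nonzero module cannot have two of our types $\al\ne\beta$. To see this, measure orders in $z$ with respect to a lattice stable under $\nabla+\al$. Since $\beta-\al$ has a pole, $\nabla+\beta=(\nabla+\al)+(\beta-\al)$ strictly lowers the order of every nonzero vector, and so preserves no lattice.

Thus different $M_\al$ have no composition factor in common, and any submodule of their direct sum is the sum of its intersections with them. Finally, the image of $W_\al$ in $W/W'$ has both types $\al$ and $0$, so it vanishes for $\al\ne0$.\done

The next lemma needs an argument because the coefficients of $G$ generally have unbounded order.

\head{Lemma 4.} {\it We have $E_a\rho_j=\tau_j(C_a)$. Moreover, $\om(X^0,Y^0,Z^0)$ is regular for any three generators $X,Y,Z$.}

\head{Proof:} Define $\tilde\theta_{a,k}$ by (\ref{e:gauge}), so that $\tilde\theta_{a,-1}=GC_aG^{-1}$. Each coefficient of $G$ has finite order, so the order of vanishing of $\tilde\theta_{a,k}$ in $z$ tends to infinity with $k$. Let $\Theta_k$ be the block diagonal part of $\tilde\theta_{a,k}$ in the new gauge and put $R=\bigoplus R_j$. The $\phi_j$ drop out of the block diagonal part of the recursion (\ref{e:recursion}), which reads
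\begin{equation}
\Theta_{k-1}=\pdr_{a,k}\tilde U-(D-\ad R)\,\Theta_k.
\end{equation}
Taking the trace of the $j^{\rm th}$ block, iterating and letting $k\to\infty$ gives $\tau_j(C_a)=\sum_k(-D)^k\pdr_{a,k}\rho_j$.

Now let $\cal R$ be the set of block diagonal matrices in which each block is a scalar Laurent series plus a regular matrix. It is stable under $D-\ad R$, and contains $\pdr_{a,k}\tilde U$ for all $k$ and $\Theta_k$ for large $k$. So it contains $\Theta_{-1}$ and $(D-\ad R)^l\Theta_{-1}$, which is the block diagonal part of $\nabla^lC_a$. Scalar blocks do not contribute to $\om$, so $\om$ is regular on $\cal R$.\done

Below, a hat on a subspace of $\gl_n(K)$ denotes its span over $\hat K$, and $v$ denotes the order of vanishing in $z$.

\subsection{Infinitely many conserved densities: proof of (A)}

Suppose that some cubic invariant has a pole at $p$.

\head{A commutator with a nonzero block trace:} There are $\al\ne0$, $X\in\hat\fh_\al$ and $Y\in\hat\fh_{-\al}$ with $\tr XY\ne0$. Otherwise, each $\hat\fh_\al$ with $\al\ne0$ would be orthogonal to the Lie algebra $\hat\fh$ and would lie in the kernel of $\om$. By Lemma 3, the cubic invariants could then be computed from block diagonal parts, and by Lemma 4 they would be regular.

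Put $Z=[X,Y]$ and let $\Phi$ be the matrix with diagonal blocks $\phi_j{\bf1}$. As $[\Phi,X]=\al X$,
\begin{equation}
\sum_j\phi_j\,\tau_j(Z)=\tr\Phi[X,Y]=\al\tr XY\ne0.
\end{equation}
So $\tau_j(Z)\ne0$ for some $j$. We fix this $Z$ and $j$, and write $\tau=\tau_j$ and $\gamma_a=\tau(C_a)=E_a\rho_j$.

\head{The orders are unbounded:} Suppose the coefficients of the $\gamma_a$ had bounded order. For fixed $b$, consider
\begin{equation}
g_k(A)=\pdr_{b,k}\tau(A)-\tau(\nabla_{b,k}A)\quad\text{for}\quad A\in\fh.
\end{equation}
This is $K$-linear in $A$. Since $\tau(\nabla^lC_a)=D^l\gamma_a$, it vanishes on a basis of generators when $k$ is large. By (\ref{e:ladder}) and (\ref{e:tau}), $g_{k-1}(A)=g_k(\nabla A)-Dg_k(A)$. Descending in $k$, we get $0=g_{-1}(A)=\tau([C_b,A])$. Then (\ref{e:leibniz}) and (\ref{e:tau}) show that $\tau$ vanishes on $[\fh,\fh]$, and hence on $[\hat\fh,\hat\fh]$. This contradicts $\tau(Z)\ne0$.

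\head{Counting the densities:} We use a zero estimate in the spirit of Shidlovskii's lemma \cite{Shidlovskii}. Fix $N$ and put $\nu=\nu_p(N)$. For each $a$, the coefficients of $z^i$ with $i<N$ in $\gamma_a$ span a complex vector space of dimension at most $\nu$. So they are annihilated by a monic operator $L_a=\sum_kl_{a,k}D^k$ of order at most $\nu$, with $l_{a,k}\in F$. (One may build $L_a$ from first order factors $D-Dg/g$.) Put $Y_a=\sum_kl_{a,k}\nabla^kC_a$. Then
\begin{equation}
\tau(\nabla^kY_a)=D^kL_a\gamma_a=O(z^N)\quad\text{for all}\quad k\ge0.
\label{e:small}
\end{equation}
Let $W$ be the $K$-span of the $\nabla^kY_a$. By Lemma 1, it is an ideal of $\fh$. Since the $L_a$ are monic and independent of $z$, the $\nabla^kC_a$ with $k<\nu$ generate a $\nabla$-stable lattice in $\hat\fh/\hat W$. By Lemma 3, $X\in\hat W$, and therefore $Z\in\hat W$.

Choose a basis $B_1,\ldots,B_e$ of $W$ among the $\nabla^kY_a$ with $k<d$, and write $Z=\sum c_iB_i$. We estimate the $c_i$ in the original gauge. Let $r$ be the order of $U$. Each application of $\nabla$ increases poles by at most $\Delta$, so the poles of the $B_i$ are bounded by $s\Delta$, where $s=\nu+d+r$. Regard the $B_i$ as vectors with $n^2$ components and choose a nonzero $e\times e$ minor $\mu\in K$. Its poles are bounded by $es\Delta$, and it has as many zeros as poles. If $\Delta_p$ is the multiplicity of $p$ in $\Delta$, it follows that
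\begin{equation}
v(\mu)\le q\,e\,s\,(\deg\Delta-\Delta_p).
\end{equation}
By Cramer's rule, $c_i=\mu_i/\mu$ with $v(\mu_i)\ge v(Z)-q(e-1)s\Delta_p$. Hence $v(c_i)\ge v(Z)-qds\deg\Delta$. Combining this with (\ref{e:small}),
\begin{equation}
v(\tau(Z))\ge N+v(Z)-q\,d\,(\nu+d+r)\deg\Delta.
\end{equation}
Both $v(\tau(Z))$ and $v(Z)$ are finite and independent of $N$. This proves (\ref{e:growth}).\done

\subsection{Finitely many conserved densities: proof of (B)}

Suppose now that all cubic invariants are regular at $p$. Choose generators $b_1,\ldots,b_d$ forming a basis of $\fh$. The map $X\mapsto(\om(X,b_i,b_j))_{i,j}$ embeds $\hat\fh/\hat\fr$ in $\hat K^{d^2}$ and sends every generator into $F[[z]]^{d^2}$. So the $F[[z]]$-span of the generators in $\hat\fh/\hat\fr$ is finitely generated, and is a $\nabla$-stable lattice. By Lemma 3, $\hat\fh_\al\subset\hat\fr$ for $\al\ne0$.

The elements of these $\hat\fh_\al$ are nilpotent. Over the algebraic closure of $\hat K$, they also act by scalars on the composition factors of the defining representation of $\hat\fh$. So they act there as zero. Consequently $X$ and $X^0$ have the same eigenvalues for every $X\in\hat\fh$, and $\tau_j(X)$ is a sum of eigenvalues of $X$.

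Fix $a$ and $j$ and put $\gamma=E_a\rho_j$. By Lemma 4 and (\ref{e:tau}), $D^k\gamma$ is a sum of eigenvalues of $\nabla^kC_a$. In particular, $K'=K(\gamma)$ is a finite extension of $K$. It is therefore stable under $D$, and is a function field in one variable over $F$.

We claim that the poles of $D^k\gamma\in K'$ are bounded uniformly in $k$. Eigenvalues are roots of a monic polynomial, so poles can occur only at the finitely many places of $K'$ above the poles of $U$. The completion at such a place is $F((y))$, where $y$ is a root of a local coordinate on $\Gamma$. A derivation extends uniquely to an algebraic extension, so $D$ acts coefficientwise in this expansion too. Thus it does not increase the order of the pole, which proves the claim.

Functions with poles bounded by a fixed divisor form a finite dimensional space over $F$. So the $D^k\gamma$ are linearly dependent, i.e., $L\gamma=0$ for a nonzero differential operator $L$ with coefficients in $F$. Every coefficient of the series $\gamma$ then lies in the kernel of $L$, which is finite dimensional over $\ker D$. By \S\ref{s:setup}, only finitely many of the densities are independent.\done

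\subsection{KdV, nonlinear Schr\"odinger and Burgers equations}
\label{s:examples}

Let us illustrate the test on familiar pairs, using the Pauli matrices $\sigma_3$ and $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$. For KdV, $U=\sigma_++(u-\la)\sigma_-$, whose leading coefficient at $\la=\infty$ is nilpotent. We find
\begin{equation}
C=\sigma_-,\quad\nabla C=-\sigma_3,\quad\nabla^2C=-2\sigma_++2(u-\la)\sigma_-,\quad
\nabla^3C=2u_xC+4(u-\la)\nabla C.
\end{equation}
So $\om(C,\nabla^2C,\nabla^3C)=16(\la-u)$, and (A) applies at infinity.

For the nonlinear Schr\"odinger equation, $U=\sqrt\kappa(\psi^*\sigma_++\psi\sigma_-)+\la\sigma_3/2i$. We may use $\psi$ and $\psi^*$ in place of the real and imaginary parts of $\psi$. Then $C_\psi=\sqrt\kappa\,\sigma_-$, $C_{\psi^*}=\sqrt\kappa\,\sigma_+$ and
\begin{equation}
\om(C_\psi,\nabla C_\psi,\nabla C_{\psi^*})=-2i\kappa^2\la\,\psi^*.
\end{equation}
Again (A) applies, provided $\kappa\ne0$.

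The Burgers equation $u_t=u_{xx}+2uu_x$ has a pair with $U=\frac12(u+\la)\sigma_3+\sigma_-$. Here $\nabla^2C=(u+\la)\nabla C$, so $\la$ is not removable \cite{Sak02}. But $\fh$ is two-dimensional, so $\om$ vanishes and (B) applies.

Nor is it enough to have a non-removable parameter and a nonsolvable algebra. Since $u$ is a conserved density of KdV, that equation also has a pair with $U=\sigma_++u\sigma_-+\la u{\bf1}$. Now $\fh=\gl_2(K)$, and $\tr C=2\la$ shows that $\la$ is not removable. Nevertheless, the cubic invariants are independent of $\la$. Theorem 1 says that the parameter must survive in the semisimple quotient $\fh/\fr$.

\section{Conserved quantities from the monodromy matrix}
\label{s:monodromy}

We now drop the assumption that the pair is meromorphic. Instead, let $U$ and $V$ be analytic for all real values of the fields and their derivatives, holomorphic for $\la$ in a connected open set, and without explicit dependence on $x$ or $t$. Consider smooth fields of period $\ell$. Let $\Psi_x=U\Psi$ with $\Psi(0)={\bf1}$, and let $T(\la)=\Psi(\ell)$ be the monodromy matrix. It obeys a Lax equation, so the traces $\tr T(\la)^k$ are conserved \cite{K-V}.

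\head{Theorem 2.} {\it Suppose that some cubic invariant depends on $\la$. Then there is an infinite sequence $I_i=\tr T(\la_i)^{k_i}$ such that, for every $s$, the differentials of $I_1,\ldots,I_s$ are linearly independent on a nonempty open set of periodic fields.}
\medskip

We argue by induction. Suppose $I_1,\ldots,I_s$ have independent differentials on a nonempty open set $\cal O$, where $s=0$ is allowed. Independence is an open condition, so it suffices to find $I_{s+1}$ independent of these at one point of $\cal O$.

\head{Choice of $\la_{s+1}$:} We use the idea behind Goursat's lemma. Work over $F$, and let $\fh'$, $\fh(\la)$ and $\fh''$ be the Lie algebras spanned by the generators of $U'=\bigoplus_{i\le s}U(\la_i)$, of $U(\la)$ and of $U'\oplus U(\la)$. Then $\fh''$ projects onto both $\fh'$ and $\fh(\la)$, and
\begin{equation}
\fk=\{X:\ 0\oplus X\in\fh''\}
\end{equation}
is a $\nabla$-stable ideal of $\fh(\la)$. We claim that it is nonsolvable for some $\la$.

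If $\fk$ is solvable, sending each generator to the corresponding generator defines a homomorphism from $\fh'$ onto $\fh(\la)/\fr(\la)$. Identifying the latter with a Levi subalgebra of $\fh(\la)$, we get an $n$-dimensional representation $\pi$ of the semisimple algebra $\fh'/\fr'$. The cubic invariants at $\la$ are then the values of $\tr\pi(X)[\pi(Y),\pi(Z)]$ on the generators of $\fh'$. But there are only finitely many such representations up to equivalence. If $\fk$ were solvable for all $\la$, each invariant would take finitely many values in $F$, and so would be independent of $\la$. This proves the claim. We fix $\la=\la_{s+1}$ with $\fk$ nonsolvable and write $T=T(\la)$.

\head{Choice of the field:} Take a basis $X_i$ of $\fk$ whose entries are local functions. Expand $\nabla X_i$ and $[X_i,X_j]$ in this basis, and $0\oplus X_i$ in the generators of $\fh''$. Off the zero set of one nonzero local function, all these coefficients are analytic and some $\om(X_i,X_j,X_k)$ is nonzero. Choose a trigonometric polynomial $u\in\cal O$ that avoids this zero set at $x=0$. The values of the $X_i$ at $x=0$ span a nonsolvable complex Lie algebra $\fk_0$.

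For any $X$, we have $(\Psi^{-1}X\Psi)_x=\Psi^{-1}(\nabla X)\Psi$. So all Taylor coefficients at $x=0$ of the analytic function $\Psi^{-1}X_i\Psi$ lie in $\fk_0$. Hence so do all its values. Taking $x=\ell$ gives $T^{-1}\fk_0T=\fk_0$.

\head{Varying the monodromy:} Let ${\cal O}'$ consist of the fields in $\cal O$ that agree with $u$ near $x=0$. At any of them, a variation $\eta$ supported in $(0,\ell)$ gives, after integration by parts,
\begin{equation}
T^{-1}\delta T=\int_0^\ell\Psi^{-1}\,\delta U\,\Psi\,dx=\sum_a\int_0^\ell\eta^a\,\Psi^{-1}C_a\Psi\,dx.
\label{e:deltaT}
\end{equation}
We extend this linearly to complex $\eta$ and apply it to $U'\oplus U(\la)$. The possible right hand sides form a finite dimensional space containing all values of $\Psi^{-1}C_a\Psi$. It therefore contains their derivatives at $x=0$, and hence $0\oplus\fk_0$. So for every $Y\in\fk_0$ there is a variation $\eta_Y$ with $\delta T=TY$ and $\delta T(\la_i)=0$ for $i\le s$.

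If $\tr T^kY\ne0$ for some $k\ge1$, some $Y\in\fk_0$ and some field in ${\cal O}'$, then $I_{s+1}=\tr T^k$ is the required integral. Suppose this never happens. Differentiating along $\eta_Y$ at $u$, we get
\begin{equation}
\frac{d}{d\epsilon}\Big|_{\epsilon=0}\tr\left(X\,g(Te^{\epsilon Y})\right)=0
\quad\text{for all}\quad X,Y\in\fk_0\quad\text{and all polynomials}\quad g.
\label{e:hessian}
\end{equation}
Write $T=Se^A$ with $S$ diagonalizable, $A$ nilpotent and $[S,A]=0$. The operators $\Ad S$ and $\ad A$ are polynomials in $\Ad T$. So they preserve $\fk_0$ and its subspace $\fk_0^S$ of matrices commuting with $S$. Choose $g$ to agree to order $2n$ with a branch of the logarithm at each eigenvalue of $T$. For $Y\in\fk_0^S$, the formula for the derivative of the logarithm, applied on each eigenspace of $S$, gives
\begin{equation}
\frac{d}{d\epsilon}\Big|_{\epsilon=0}g(Te^{\epsilon Y})=\frac{\ad A}{1-e^{-\ad A}}\,Y.
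\end{equation}
The operator on the right is unipotent, and so is invertible on $\fk_0^S$. By (\ref{e:hessian}), $\fk_0^S$ is orthogonal to $\fk_0$, and so lies in its radical (see \S\ref{s:cubic}). As $\Ad S$ is diagonalizable, it then fixes no nonzero vector in the quotient of $\fk_0$ by its radical. But a diagonalizable automorphism of a nonzero complex semisimple Lie algebra always fixes a nonzero vector \cite{B-M}. This contradiction completes the induction.\done

\section{Non-removable parameters}
\label{s:consequences}

\subsection{Irreducible pairs}

We return to meromorphic pairs, and let $U$ and $V$ take values in a semisimple Lie algebra $\fg\subset\gl_n(\CC)$. A local gauge transformation is an analytic map from an open subset of a finite order jet space to the connected group of $\fg$. Following \cite{Marvan02}, the pair is {\it irreducible} at a value of $\la$ if no such transformation takes it into a proper subalgebra of $\fg$. The parameter is {\it removable} if a local gauge transformation, analytic in $\la$ on some open set, makes the pair independent of $\la$. The transformation need not be meromorphic on $\Gamma$.

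\head{Corollary 1.} {\it Suppose a meromorphic $\fg$-valued pair is irreducible at some value of $\la$. Then its expansions give infinitely many independent conserved densities if and only if $\la$ is not removable.}

\head{Proof:} If $\la$ is removable, the cubic invariants are independent of $\la$ by gauge invariance, and Theorem 1(B) applies at every pole.

Conversely, suppose there are only finitely many independent densities. By Theorem 1(A), the invariants are independent of $\la$. Appendix \ref{a:holonomy} shows that at a fixed $\la$ the pair can be gauged into a subalgebra of dimension $\dim\fh(\la)\le d$. Irreducibility thus gives $\fh=\fg\otimes K$ and $\fr=0$.

Take the basis $e_i(\la)$ of Lemma 2, and a value $\la_1$ where the pair has no pole and the $e_i$ remain independent. The generators of $U(\la)\oplus U(\la_1)$ have the same span as the $e_i(\la)\oplus e_i(\la_1)$. This span is a Lie algebra by Lemma 1. So near a generic jet and for $\la$ near $\la_1$, the linear map $e_i(\la)\mapsto e_i(\la_1)$ is an automorphism of $\fg$. It is close to the identity and $\fg$ is semisimple, so it equals $\Ad G$ for an analytic $G$.

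After the gauge transformation $G$, every generator equals its value at $\la_1$. Comparing covariant derivatives of generators, we see that $\tilde U-U(\la_1)$ commutes with $\fg$, and so vanishes. Then (\ref{e:zc}) gives $\nabla(\tilde V-V(\la_1))=0$, and $\tilde V=V(\la_1)$ by the last part of Lemma 1.\done

\subsection{Parabolic systems and equations of even order}

Theorem 1 turns a bound on the order of conservation laws into an obstruction to pairs of all sizes and orders.

\head{Corollary 2.} {\it Let the system $u_t=f$ have even order $M\ge2$. Suppose that at some point no two eigenvalues of the matrix $J_{ab}=\pdr f^a/\pdr u^b_M$, equal or distinct, add up to zero. Then the cubic invariants of every meromorphic pair are independent of $\la$. In particular, $\la$ is removable from every irreducible meromorphic pair with values in a semisimple Lie algebra.}

\head{Proof:} We recall the classical bound on orders (see \S22.5 of \cite{Ibragimov} for one field). Suppose a characteristic has order $k>M$, and put $B_{ab}=\pdr_{b,k}\gamma_a$. Differentiating (\ref{e:adjoint}) with respect to $u_{k+M}$ gives $BJ+(-1)^MJ^TB=0$. As $M$ is even, the hypothesis on the eigenvalues forces $B=0$, a contradiction. So all characteristics have order at most $M$, which excludes case (A) of Theorem 1. The last assertion follows from Corollary 1.\done

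The hypothesis holds for every scalar equation of even order, such as the Kuramoto--Sivashinsky and Cahn--Hilliard equations. It holds for parabolic systems with any number of fields, since the eigenvalues of $J$ then have real parts of one sign. Examples are reaction-diffusion systems with positive diffusion coefficients and the complex Ginzburg--Landau equation. It fails, as it must, for the nonlinear Schr\"odinger equation, where the eigenvalues are $\pm i$. The case of one field with $M=2$ and $\fg=\mathfrak{sl}_2$ is due to Marvan \cite{Marvan02}, whose classification does not require meromorphic dependence on $\la$.

\section{Discussion}

We have shown that a finite computation with the matrix $U$ alone decides whether the expansions of a meromorphic zero curvature representation contain infinitely many independent local conservation laws. There are only two possibilities at each pole: finitely many independent densities, or a linearly growing number with unbounded orders. For irreducible semisimple pairs, this justifies the customary requirement of a non-removable parameter. For other pairs, the examples of \S\ref{s:examples} show that the cubic invariants must be used instead.

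The results have some limits. Case (B) concerns the densities obtained by expanding the given pair. The equation may have others, as our last KdV example shows, so there is no conflict with the different use of a fake pair in \cite{A-B-Z-K}. The densities are algebraic over local functions and may be singular for special field configurations. Theorem 1 does not cover poles whose positions depend on $x$, $t$ or the fields, and Theorem 2 gives only a sufficient condition. Finally, we have not assumed a Poisson bracket and make no claim about involutivity or completeness. It would be interesting to know whether the cubic invariants also control the existence of a classical $r$-matrix when the system is Hamiltonian.

\appendix

\section{Block diagonalization at a pole}
\label{a:normal}

We derive (\ref{e:normal}) for any $U\in\gl_n(F((z)))$ by induction on $n$, replacing $z$ by a root when needed. The case $n=1$ is immediate. In general, we may subtract a multiple of the identity and assume that $\tr U=0$. A gauge transformation adds $D(\det G)/\det G$ to the trace. This is regular because $Dz=0$, so the trace stays regular in every gauge.

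Every differential module over a differential field of characteristic zero with a nonconstant element has a cyclic vector \cite{P-S}. So we may bring $U$ to companion form, with ones just above the diagonal and last row $(a_n,\ldots,a_1)$. Here $a_1=\tr U$ is regular. If all the $a_i$ are regular, we are done. Otherwise put $h=\max_i(-v(a_i)/i)>0$, and pass to a root of $z$ so that $h$ is an integer. The transformation ${\rm diag}(1,z^h,\ldots,z^{(n-1)h})$ gives
\begin{equation}
U=z^{-h}(A_0+zA_1+z^2A_2+\cdots),
\end{equation}
where $A_0$ is a traceless companion matrix whose last row is nonzero. It is not nilpotent, so it has at least two distinct eigenvalues.

A transformation in $GL_n(F)$ now splits $A_0$ into two diagonal blocks with disjoint spectra, so that $\ad A_0$ is invertible on block off-diagonal matrices. For $k\ge1$, the transformation ${\bf1}+z^kQ_k$ leaves $A_0,\ldots,A_{k-1}$ unchanged and adds $[Q_k,A_0]$ to $A_k$. Its derivative first affects $A_{k+h}$. We may thus remove the off-diagonal blocks order by order, and the product of these transformations converges as a formal series. Finally, we apply the induction hypothesis to each block, restore the scalar that was subtracted, and merge blocks whose scalar polar parts coincide.

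\section{Gauging a pair into its characteristic algebra}
\label{a:holonomy}

Fix $\la$ and write $\fh$ for $\fh(\la)$. We show that near a generic jet, a $\fg$-valued pair can be gauged into a constant subalgebra of dimension $\dim\fh$. This is an instance of the reduction of a connection to its holonomy algebra.

Introduce the contact forms $\vartheta^a_k={\rm d}u^a_k-u^a_{k+1}{\rm d}x-(D^kf^a)\,{\rm d}t$. Together with ${\rm d}x$ and ${\rm d}t$, they are dual to $\pdr_{a,k}$, $D$ and $D_t$. Consider the connection ${\rm d}-{\cal A}$ on a jet space of finite order, where
\begin{equation}
{\cal A}=U\,{\rm d}x+V\,{\rm d}t+\sum_a\sum_{k\ge0}\theta_{a,k}\,\vartheta^a_k.
\end{equation}
Its covariant derivatives on matrices are $\nabla$, $\nabla_t=D_t-\ad V$ and $\nabla_{a,k}$. By (\ref{e:zc}) and (\ref{e:ladder}), its curvature $\Omega$ satisfies $\iota_D\Omega=\sum_aC_a\vartheta^a_0$.

Let $\cal L$ be the covariant Lie derivative along $D$. It acts on coefficients by $\nabla$, sends $\vartheta^a_k$ to $\vartheta^a_{k+1}$, and annihilates ${\rm d}x$ and ${\rm d}t$. By the Bianchi identity, ${\cal L}\Omega$ is the covariant exterior derivative of $\iota_D\Omega$. Denoting reduction modulo $\fh$ by a bar and using Lemma 1, we get
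\begin{equation}
\iota_D\bar\Omega=0\quad\text{and}\quad{\cal L}\bar\Omega=\sum_a\overline{\nabla_tC_a}\;{\rm d}t\wedge\vartheta^a_0.
\label{e:bianchi}
\end{equation}
Suppose $k\ge0$ is the largest index for which some $\vartheta^a_k$ occurs in $\bar\Omega$. Contracting the second equation with $\pdr_{a,k+1}$ shows that the contraction of $\bar\Omega$ with $\pdr_{a,k}$ vanishes, a contradiction. So the two-form $\bar\Omega$ involves only ${\rm d}t$, and is zero. Then (\ref{e:bianchi}) gives $\nabla_tC_a\in\fh$. As $\nabla_t$ commutes with $\nabla$, it preserves $\fh$.

Thus, near a generic jet, $\fh$ is a parallel bundle of subalgebras containing the values of the curvature. Pass to the radial gauge on a small ball, by parallel transport from its center. In this gauge, $\fh$ is a constant subalgebra $\fh_0\subset\fg$, and $\cal A$ is an integral of the curvature along rays. So $\cal A$ takes values in $\fh_0$, and so do $U={\cal A}(D)$ and $V={\cal A}(D_t)$.

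\end{document}
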